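\documentclass[a4paper,11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Higher dimensional Erd\H{o}s--Szekeres numbers beyond the Bisztriczky--Soltan range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g^{(d)}(k)$ and $h^{(d)}(k)$ be the smallest numbers of points in general position in $\R^d$ that force a \emph{$k$-gon} ($k$ points in convex position) and a \emph{$k$-hole} (an empty $k$-gon), respectively. Both numbers equal $2k-d-1$ for $d+2\le k\le 3d/2+1$. For the next value of $k$, Scheucher obtained the bounds $h^{(4)}(8)\le 13$ and $h^{(5)}(9)\le 13$ with SAT solvers and conjectured that they are sharp, even for gons. In this article we give bounds for all dimensions. We show that
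\[
2d+w-1\le g^{(d)}(k)\le h^{(d)}(k)\le 2d+Cw,\qquad\text{where } w=2k-3d,
\]
whenever $3d/2<k\le 7d/4$, with an absolute constant $C$. In particular, the first open case is $2d+O(1)$, and for odd $d$ it is at most $2d+4$. We also construct 12 points in $\R^5$ without a 9-gon. This gives $g^{(5)}(9)=h^{(5)}(9)=13$ and confirms Scheucher's conjecture in dimension~5.
\end{abstract}

\section{Introduction}

A finite set in $\R^d$ is \emph{in general position} if any $d+1$ or fewer of its points are affinely independent. A \emph{$k$-gon} in such a set $X$ consists of $k$ points that are all vertices of their convex hull. It is a \emph{$k$-hole} if this hull contains no further point of $X$.

\begin{theorem}[\cite{ES35}, The Erd\H{o}s--Szekeres Theorem]
Let $d\ge2$ and $k\ge1$. Every sufficiently large set in general position in $\R^d$ contains a $k$-gon.
\end{theorem}

We write $g^{(d)}(k)$ for the least size that suffices, and $h^{(d)}(k)$ for the corresponding, possibly infinite, number for holes. In the plane, Suk \cite{Suk} proved $g^{(2)}(k)=2^{k+o(k)}$. Horton \cite{Horton} showed $h^{(2)}(7)=\infty$, and Heule and Scheucher \cite{HS} determined $h^{(2)}(6)=30$.

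\subsection{Higher dimensions}

Projecting from a vertex of the convex hull, K\'arolyi \cite{Karolyi} obtained
\begin{equation}\label{eq:karolyi}
g^{(d)}(k)\le g^{(d-1)}(k-1)+1 .
\end{equation}
For $d\ge3$, Pohoata and Zakharov \cite{PZ} proved $g^{(d)}(k)=2^{o(k)}$, and Shao \cite{Shao} recently improved the exponent to $O(k^{32/33}\log k)$. For holes, Valtr \cite{Valtr} showed $h^{(d)}(2d+1)\le g^{(d)}(4d+1)$, whereas $2^{7d}$-holes can be avoided altogether \cite{BCH}. When $k-d$ is proportional to $d$, the upper bounds that follow from these results are superpolynomial in~$d$.

\subsection{Precise values}

The work of Bisztriczky and Soltan \cite{BS}, Bisztriczky and Harborth \cite{BH}, and Morris and Soltan \cite{MS} gives
\begin{equation}\label{eq:BS}
g^{(d)}(k)=h^{(d)}(k)=2k-d-1\qquad\text{for } d+2\le k\le 3d/2+1 .
\end{equation}
Applying \eqref{eq:BS} in a large dimension and descending with \eqref{eq:karolyi}, one gets $g^{(d)}(k)\ge 2k-d-1$ for all $k\ge d+2$.

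Beyond this range, Morris and Soltan \cite{MS} conjectured that $g^{(d)}(k)=4g^{(d)}(k-d)-3$. This is false for fixed $d\ge 3$ and large $k$ \cite{PZ}. For $3d/2+1\le k\le 2d+1$ it predicts
\begin{equation}\label{eq:MS}
g^{(d)}(k)=2d+2w-3,\qquad w=2k-3d,
\end{equation}
which agrees with all known values. For $d\ge3$, the evidence outside the range of \eqref{eq:BS} consists of $g^{(3)}(6)=h^{(3)}(6)=9$ \cite{BS} and the computer-assisted results of Scheucher \cite{Scheucher}:
\begin{equation}\label{eq:SAT}
g^{(3)}(7)=13,\quad h^{(3)}(7)\le14,\quad g^{(4)}(8)\le h^{(4)}(8)\le13,\quad g^{(5)}(9)\le h^{(5)}(9)\le13 .
\end{equation}
The last two are the instances $d=4,5$ of the \emph{first open case} $k=\lfloor 3d/2\rfloor+2$, where $w\in\{3,4\}$. Scheucher found chirotopes that attain all of his bounds, and he conjectured that point sets attain them as well.

\section{Our results}

Our main result extends the bounds for $d=4,5$ in \eqref{eq:SAT} to all dimensions and to a range of $k$ of linear length, at the price of a constant factor in the excess over $2d$.

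\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $d\ge2$ and $3d/2<k\le 7d/4$, we have
\[
2d+w-1\le g^{(d)}(k)\le h^{(d)}(k)\le 2d+Cw,\qquad\text{where } w=2k-3d.
\]
\end{theorem}

So \eqref{eq:MS} holds in this range up to the constant in front of $w$, for holes as well as for gons. The first open case is $2d+O(1)$, and both numbers are $(2+o(1))d$ whenever $k=(3/2+o(1))d$. Our constant $C$ is very large. For the first open case in odd dimensions, a short separate argument comes within one of \eqref{eq:MS}.

\begin{theorem}\label{thm:odd}
For odd $d\ge3$ and $k=(3d+3)/2$ we have $2d+2\le g^{(d)}(k)\le h^{(d)}(k)\le 2d+4$.
\end{theorem}

Finally, we turn the last bound of \eqref{eq:SAT} into an equality.

\begin{theorem}\label{thm:five}
There are 12 points in general position in $\R^5$ without a 9-gon. Consequently,
\[
g^{(5)}(9)=h^{(5)}(9)=13\qquad\text{and}\qquad 12\le g^{(4)}(8)\le h^{(4)}(8)\le13 .
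\]
\end{theorem}

The consequences follow from \eqref{eq:karolyi} and the upper bounds in \eqref{eq:SAT}. Nothing else in this article relies on computer assistance. The three theorems are proved in Sections~\ref{sec:peeling}, \ref{sec:odd} and~\ref{sec:five}.

\section{Preliminaries}

Unless stated otherwise, point sets are finite and in general position in $\R^d$. We put $r=d+1$, and logarithms are binary. For a point set $K$, let $V(K)$ be the set of vertices of $\conv(K)$ and let $v(K)=|V(K)|$. The other points of $K$ are its \emph{inner points}. A vertex of $K$ is a vertex of every subset of $K$ that contains it, and $v(K)\ge r$ if $|K|\ge r$.

A subset $K\subseteq X$ is an \emph{island} of $X$ if $X\cap\conv(K)=K$. Intersections of islands and islands of islands are islands. Removing vertices from an island leaves an island. Holes are the islands without inner points, and subsets of holes are holes.

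\subsection{From islands to holes}

The following observation already gives the upper bound in \eqref{eq:BS}, and we claim no novelty for it.

\begin{lemma}\label{lem:cut}
If an island $K$ of $X$ with $|K|>d$ has at most $d$ inner points, then $X$ has a hole with at least $(|K|+d)/2$ points.
\end{lemma}

\begin{proof}
Take a hyperplane through $d$ points of $K$ that include all inner points. One of its closed sides contains at least $(|K|+d)/2$ points of $K$. They form an island. Those off the hyperplane are vertices of $K$, and those on it are the vertices of a face of the new hull.
\end{proof}

\subsection{Subsets that surround a point}

McMullen's Upper Bound Theorem \cite{McMullen} implies that a simplicial $D$-polytope with $n$ vertices has at most $2\binom{n}{\lfloor D/2\rfloor}$ facets. We use it through Gale duality, in the spirit of Wagner and Welzl \cite{WW}.

\begin{lemma}\label{lem:ubt}
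Let $W\cup\{y\}$ be in general position, with $y\notin W$ and $|W|\le r+D$, and let $U\subseteq W$. There is a family of at most $2\binom{|U|+D+1}{\lfloor D/2\rfloor}$ sets, each of size at most $D$, such that every $S\subseteq U$ with $y\in\conv(W\setminus S)$ is contained in one of them.
\end{lemma}

\begin{proof}
Let $P$ be the polytope of all vectors $\lambda\in\R^W_{\ge0}$ with $\sum_x\lambda_x=1$ and $\sum_x\lambda_xx=y$. We may assume that $P$ is nonempty. By general position, each vertex of $P$ has exactly $r$ nonzero coordinates. So $P$ is simple, of dimension $D'=|W|-r\le D$. The case $D'=0$ is trivial.

Otherwise, the sets $S$ with $y\in\conv(W\setminus S)$ are the vertex sets of the proper faces of the simplicial polytope polar to $P$. Perturb its vertices into general position. Then keep only the vertices labeled by $U$, together with any $D'+1$ vertices. We obtain a simplicial $D'$-polytope with at most $|U|+D+1$ vertices in which every set $S$ in question is still a face. Take its facets.
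\end{proof}

\subsection{Pivotal indices and entropy}

Given a finite set $V$, we let $v_1,v_2,\ldots$ be independent uniformly random elements of $V$ and write
\[
J_s=\{v_1,\ldots,v_s\},\qquad J_s'=\{v_2,\ldots,v_s\}.
\]
We abbreviate $J\cup\{v\}$ by $J+v$. Let $\mathcal A$ be a family of subsets of $V$ that is closed under taking supersets. An index $i\le s$ is \emph{pivotal} if $J_s\in\mathcal A$ but $\{v_j:j\le s,\ j\ne i\}\notin\mathcal A$. The next lemma is a version of the isoperimetric inequalities of Margulis \cite{Margulis} and Talagrand \cite{Talagrand}, with the usual inductive proof (cf.\ \cite{BG}).

\begin{lemma}\label{lem:margulis}
Let $p=\Prob(J_s\in\mathcal A)$, and let $\eta$ be the number of pivotal indices. Then $\E\sqrt\eta\ge\frac45\,p(1-p)$.
\end{lemma}

\begin{proof}
For $s=0$ we have $p\in\{0,1\}$. For $s\ge1$, put
\[
p_0=\Prob(J_{s-1}\in\mathcal A),\quad p_v=\Prob(J_{s-1}+v\in\mathcal A),\quad \Delta_v=p_v-p_0,\quad F_v=p_v(1-p_v).
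\]
Given $v_s=v$, the index $s$ is pivotal with probability $\Delta_v$. Apply the induction hypothesis to the family $\{J:J+v\in\mathcal A\}$, and use the convexity of the Euclidean norm. With $c=4/5$ we get
\[
\E(\sqrt\eta\mid v_s=v)\ge\sqrt{c^2F_v^2+\Delta_v^2}\ge c(F_v+\Delta_v^2),
\]
where the second step uses $c^2(2F_v+\Delta_v^2)\le\frac32c^2<1$. The average of $F_v$ over $v$ is $p(1-p)-\operatorname{Var}(p_v)$, and the average of $\Delta_v^2$ is at least $\operatorname{Var}(p_v)$.
\end{proof}

We write $H$ for Shannon entropy. If $F$ is a function of independent random variables $u_1,\ldots,u_i$, then
\begin{equation}\label{eq:han}
H(F)\le\sum_{a=1}^iH\bigl(F\mid (u_b)_{b\ne a}\bigr).
\end{equation}
This form of Han's inequality \cite{Han} holds because $H(F)=\sum_aI(F;u_a\mid u_1,\ldots,u_{a-1})$, and by independence each term can only grow when we also condition on $u_{a+1},\ldots,u_i$.

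\section{The peeling argument}\label{sec:peeling}

In view of Lemma~\ref{lem:cut}, we look for an island with $2d+w$ points and many vertices.

\begin{proposition}\label{prop:peel}
There is an absolute constant $C_0$ such that, for all integers $w\ge1$ and $d\ge C_0w$, every set of at least $2d+C_0w$ points in $\R^d$ has an island with exactly $2d+w$ points and more than $r+w$ vertices.
\end{proposition}

Here is the idea. Suppose that removing $O(w)$ points never creates more than $w$ additional vertices. Then a typical vertex can be peeled away for many rounds, exposing points that few other vertices expose. There are only $O(d)$ inner points, so many of them are exposed by a large constant number of vertices each. This gives exponentially many ways of removing vertices that all expose nearly the same set, which contradicts Lemma~\ref{lem:ubt}.

\subsection{Layers}

Let $Y$ be a point set with vertex set $V$. For $J\subseteq V$ put $Y_0(J)=Y\setminus J$ and
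\[
L_i(J)=V(Y_{i-1}(J))\setminus V,\qquad Y_i(J)=Y_{i-1}(J)\setminus L_i(J)\qquad(i\ge1).
\]
The sets $Y_i(J)$ are islands of $Y$, and
\begin{equation}\label{eq:layers}
|V\cup L_i(J)|=v(Y_{i-1}(J))+|J| .
\end{equation}
Given a number $\ell$ of layers, let $\Lambda(J)=L_1(J)\cup\dots\cup L_\ell(J)$. If $J\subseteq \tilde J$, then $Y_i(\tilde J)\subseteq Y_i(J)$ by induction on $i$, and hence $\Lambda(J)\subseteq\Lambda(\tilde J)$. We call an index \emph{pivotal for} an inner point $z$ if it is pivotal for the family $\{J:z\in\Lambda(J)\}$.

\begin{lemma}\label{lem:boundary}
Let $d/s$ be sufficiently large in terms of $\ell$ and a constant $A$, and let $2d\le|Y|\le3d$. Suppose that
\begin{enumerate}[(i)]
\item $|V\cup L_i(J)|\le r+6s/5$ for all $i\le\ell$ and $|J|\le s$;
\item $\E|\Lambda(J_s)\setminus\Lambda(J_{s-1})|\le4\ell$;
\item $Z$ consists of all but at most $As$ inner points, and $\Prob(z\in\Lambda(J_s))\le1/2$ for $z\in Z$.
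\end{enumerate}
Then the expected number of points of $Z$ that have a pivotal index among $1,\ldots,s$ is at least $\ell s/225$.
\end{lemma}

\begin{proof}
By (i), the layers have at most $6s/5$ points each, and $Y$ has between $d/2$ and $2d$ inner points. Fix $i\le\ell$ and a set $L$, and consider the tuples $(v_1,\ldots,v_s)$ with $L_i(J_s)=L$. For each of them, at least half of the inner points lie outside $\Lambda(J_s)$. So one inner point $y$ lies outside $\Lambda(J_s)$ for at least half of these tuples, and for those we have $y\in\conv((V\cup L)\setminus J_s)$. By Lemma~\ref{lem:ubt} with $U=V$ and $D=\lfloor6s/5\rfloor$, the number of tuples with $L_i(J_s)=L$ is at most
\[
4\binom{2d}{\lfloor D/2\rfloor}D^s\le2^{O(s)}(d/s)^{3s/5}s^s .
\]
There are at least $d^s$ tuples in total. Therefore $H(L_i(J_s))\ge\frac25s\log(d/s)-O(s)$.

On the other hand, write $\E|L_i(J_s)\cap Z|=\sigma s$, where $\sigma\le6/5$. Subadditivity of entropy and concavity of the binary entropy function give
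\[
H(L_i(J_s))\le As+\sigma s\log\frac{2ed}{\sigma s}\le\sigma s\log(d/s)+As+O(s).
\]
Hence $\sigma\ge1/3$. Summing over the layers, we obtain $\sum_{z\in Z}\Prob(z\in\Lambda(J_s))\ge\ell s/3$.

Let $\eta_z$ be the number of pivotal indices for $z$. Lemma~\ref{lem:margulis} and (iii) give $\sum_{z\in Z}\E\sqrt{\eta_z}\ge2\ell s/15$. Symmetry and (ii) give $\sum_{z\in Z}\E\,\eta_z\le4\ell s$. By the Cauchy--Schwarz inequality,
\[
\sum_{z\in Z}\Prob(\eta_z>0)\ge\frac{(2\ell s/15)^2}{4\ell s}=\frac{\ell s}{225}.\qedhere
\]
\end{proof}

\subsection{Bounding the number of vertices of all large islands}\label{ssec:uniform}

We now start the proof of Proposition~\ref{prop:peel}. Put
\[
m=2d+w,\qquad n=C_1w,\qquad N=10^9n,
\]
where the integer constant $C_1$ is chosen in Section~\ref{ssec:classes}. We choose $C_0$ after $C_1$, so we may assume that $d/N$ is as large as we need. After removing vertices, a counterexample to the proposition becomes a set $X$ of exactly $m+N$ points whose islands with $m$ points all have at most $r+w$ vertices. Removing one vertex lowers the number of vertices by at most one. So every island $K$ of $X$ with $|K|\ge m$ satisfies
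\begin{equation}\label{eq:weak}
v(K)\le r+w+|K|-m .
\end{equation}
Our first step gets rid of the term $|K|-m$.

\begin{lemma}\label{lem:uniform}
There is an island $Y$ of $X$ with $|Y|\ge m+n$ such that every island of $Y$ with at least $m$ points has at most $r+w$ vertices.
\end{lemma}

\begin{proof}
Call an inner point $z$ of an island $Y$ \emph{exposable} if it is a vertex of $Y\setminus\{v\}$ for some $v\in V(Y)$. It suffices to find $Y$ with $|Y|\ge m+n$ and with more than $2(|Y|-m)+w$ exposable points. Indeed, let $K$ be an island of such a set $Y$ with $|K|>m$. At most $|Y|-m$ points of $Y$ are missing from $K$. By \eqref{eq:weak} and $v(Y)\ge r$, at most $|Y|-m+w$ vertices of $K$ are inner points of $Y$. So some exposable point $z$ is an inner point of $K$. Its vertex $v$ must lie in $K$, and removing $v$ from $K$ does not lower the number of vertices. Repeating this until $m$ points are left, we get $v(K)\le r+w$.

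To find $Y$, consider the layers of $X$ with $V=V(X)$ and $\ell=1$. By \eqref{eq:layers} and \eqref{eq:weak},
\[
r+|J|\le|V\cup\Lambda(J)|\le r+w+N\qquad\text{for }|J|\le N .
\]
For $i\le N$ we also have $\E|J_i|\ge i-N^2/d\ge i-n$. Hence
\begin{equation}\label{eq:increment}
\E|\Lambda(J_{i'})\setminus\Lambda(J_i)|\le N-i+2n\qquad\text{for } i\le i'\le N .
\end{equation}
Taking $i=N-2n$ and $i'=N-n$, we find $s\in(N-2n,N-n]$ that satisfies (ii) of Lemma~\ref{lem:boundary}. Condition (i) holds as well. Condition (iii) holds with $A=3$ for the set of all inner points $z$ with $\Prob(z\in\Lambda(J_s))\le1/2$.

Put $b=10^6n$ and $t=s-b$. By Lemma~\ref{lem:boundary} and \eqref{eq:increment}, the expected number of points of $\Lambda(J_t)$ that have a pivotal index with respect to $J_s$ is at least $s/225-b-4n\ge N/500$. Such an index is at most $t$. So by symmetry,
\begin{equation}\label{eq:pivot}
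\sum_z\Prob\bigl(z\in\Lambda(J_t),\ z\notin\Lambda(J'_s)\bigr)\ge\frac1{500}.
\end{equation}
Let $\mu_z=\Prob(z\in\Lambda(J_t)\mid v_2,\ldots,v_t)$. The left side of \eqref{eq:pivot} is the expectation of $\sum_{z\notin\Lambda(J_s')}\mu_z$. Given $v_2,\ldots,v_t$, the event $z\notin\Lambda(J_s')$ has probability at most $(1-\mu_z)^b$. Since $|\Lambda(J_s')|\le3N/2$, at most $3N$ points have $\mu_z>30/b$. They contribute at most $3N(30/b)e^{-30}<1/1000$ to \eqref{eq:pivot}.

Thus the expected number of points $z\notin\Lambda(J_s')$ with $\mu_z>0$ is at least $b/30000>33n$. All these points are exposable in $Y=X\setminus J_s'$. We always have $|Y|-m=N-|J_s'|\ge n$, and the expectation of $2(|Y|-m)+w$ is at most $7n$. So some outcome gives the required island.
\end{proof}

\subsection{Many vertices that expose the same point}\label{ssec:classes}

From now on, $Y$ is the island from Lemma~\ref{lem:uniform}, $V=V(Y)$, and all layers are taken in $Y$. We fix the constants
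\[
q=2^{32},\qquad\ell=1000q,\qquad\delta=\frac1{200q\ell^2},
\]
and then an integer $\kappa\ge10^4$ that is large in terms of $\ell$ and $\delta$. The constants implicit in $O(w)$ below depend only on these numbers. We choose $C_1$ so large that all islands that occur, which miss only $O(w)$ points of $Y$, have at least $m$ points. So they have at most $r+w$ vertices. By \eqref{eq:layers} and induction on $i$, all sets $J$ that occur satisfy
\begin{equation}\label{eq:hall}
|V\cup L_i(J)|\le r+w+|J|\quad\text{and}\quad|L_i(J)|\le|J|+w\qquad\text{for } i\le\ell+1 .
\end{equation}

\begin{lemma}\label{lem:spread}
There are an integer $t$ with $5w\le t=O(w)$ and a set $J^0\subseteq V$ with $|J^0|<t$ such that the probabilities $\mu_z=\Prob(z\in\Lambda(J^0+v))$, for uniformly random $v\in V$, satisfy
\[
\sum_z\mu_z(1-\mu_z)^{\kappa t}\ge\frac{\ell}{250}.
\]
\end{lemma}

\begin{proof}
Let $\theta=10^{-4}$, $M=2/\theta$ and $s_0=5w$. For $5w\le s=O(w)$, inequality \eqref{eq:hall} gives (i) of Lemma~\ref{lem:boundary} and $|\Lambda(J_s)|\le6\ell s/5$. By telescoping, we can therefore choose $s_i\in(2\kappa s_{i-1},4\kappa s_{i-1}]$ satisfying (ii), for $i=1,\ldots,M$. Let $Z$ be the set of inner points $z$ with $\Prob(z\in\Lambda(J_{s_M}))\le\theta$. It omits only $O(w)$ inner points. The numbers
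\[
\rho_i=\E|\Lambda(J_{s_i})\cap Z|/s_i
\]
lie in $[0,6\ell/5]$, so $\rho_i\le\rho_{i-1}+\theta\ell$ for some $i\in\{1,\ldots,M\}$. Put $t=s_{i-1}$ and $s=s_i$.

Split the first $at$ indices into $a=\lfloor s/t\rfloor\ge(1-\theta)s/t$ blocks of length $t$. Say that a block \emph{exposes} $z$ if $z\in\Lambda(J)$ for the set $J$ of its vertices. For $z\in Z$ and $p=\Prob(z\in\Lambda(J_t))$ we have $(1-p)^a\ge1-\theta$. So some block exposes $z$ with probability at least $(1-\theta)ap$. Hence the expected number of points of $\Lambda(J_s)\cap Z$ that are exposed by no block is at most
\[
s\bigl(\rho_i-(1-\theta)^2\rho_{i-1}\bigr)\le4\theta\ell s .
\]
By Lemma~\ref{lem:boundary}, in expectation at least $(1/225-4\theta)\ell s\ge\ell s/250$ points have a pivotal index and are exposed by a block. The index must lie in that block. So by symmetry,
\[
\sum_z\Prob\bigl(z\in\Lambda(J_t),\ z\notin\Lambda(J_s')\bigr)\ge\frac\ell{250}.
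\]
Condition on $v_2,\ldots,v_t$ and put $J^0=J_t'$. Then the term for $z$ is at most $\mu_z(1-\mu_z)^{s-t}$. Since $s-t\ge\kappa t$, some choice of $J^0$ is as required.
\end{proof}

\begin{lemma}\label{lem:classes}
Let $j=100w$. There are an island $Y^*$ of $Y$, disjoint sets $U_1,\ldots,U_j\subseteq V(Y^*)$ of size $q$, disjoint sets $R_1,\ldots,R_j$ of inner points of $Y^*$, and points $z_a\in R_a$ with the following properties.
\begin{enumerate}[(i)]
\item The sets $Y\setminus Y^*$ and $R_1\cup\dots\cup R_j$ have $O(w)$ points.
\item For every $v\in U_a$ there is an island $K_v$ of $Y^*$ that has $z_a$ as a vertex and satisfies $\{v\}\subseteq Y^*\setminus K_v\subseteq\{v\}\cup R_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t$, $J^0$ and $\mu_z$ from Lemma~\ref{lem:spread}. We first remove the points with large $\mu_z$. We will use that $1-(1-\mu)^x\ge\frac12\min(1,x\mu)$.

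If we add $t$ random vertices to $J^0$, then $\Lambda$ has at most $3\ell t$ points by \eqref{eq:hall}. Hence $\sum_z\min(\mu_z,1/t)\le6\ell$. For $B(x)=\{z:\mu_z>1/x\}$ this implies
\[
\sum_{i\ge1}\frac{|B(2^it)|}{2^it}\le\sum_z2\min(\mu_z,1/t)\le12\ell .
\]
So there is $x=2^it$ with $t\le\delta x$ and $|B(x)|\le\delta x$, where $i$ is bounded in terms of $\ell$ and $\delta$ alone. By the choice of $\kappa$ we have $x\le\kappa t$. Put $B=B(x)$. Each point of $B$ contributes at most $1/(\kappa t)$ to the sum in Lemma~\ref{lem:spread}, so
\begin{equation}\label{eq:light}
\sum_{z\notin B}\mu_z\ge\frac\ell{250}-1 .
\end{equation}

A small set of vertices carries little of this sum. Namely, let $Q\subseteq V$ with $|Q|=\beta|V|$. Draw $x$ random vertices and add those in $Q$ to $J^0$. By \eqref{eq:hall}, the expected size of $\Lambda$ is then at most $\ell(t+\beta x+w)\le\ell(\beta+2\delta)x$. Since $\mu_z\le1/x$ outside $B$, it follows that
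\begin{equation}\label{eq:blocked}
\sum_{z\notin B}\Prob\bigl(v\in Q,\ z\in\Lambda(J^0+v)\bigr)\le2\ell(\beta+2\delta).
\end{equation}

For each $z\in B$, pick a vertex $v$ with $z\in\Lambda(J^0+v)$. Adding these vertices to $J^0$ gives a set $J^1$ with $|J^1|\le2\delta x$ and $B\subseteq\Lambda(J^1)$. Let $Y^*=Y_\ell(J^1)$. Its vertex set is $(V\setminus J^1)\cup L_{\ell+1}(J^1)$, and it is disjoint from $B$.

We now choose $U_a\subseteq V$ and $z_a$ for $a=1,\ldots,j$ in turn. In step $a$, let $S$ be the set of points outside $B$ that lie in $\Lambda(J^1)\cup L_{\ell+1}(J^1)$ or in $\Lambda(J^0+v)$ for some $v\in U_1\cup\dots\cup U_{a-1}$. Since $j\le20\delta x$, inequality \eqref{eq:hall} gives $|S|\le30q\ell\delta x$. Call $v\in V$ \emph{blocked} if it lies in $J^1\cup U_1\cup\dots\cup U_{a-1}$ or if $\Lambda(J^0+v)$ meets $S$. The fraction of blocked vertices is at most
\[
\frac{|S|}x+\frac{|J^1|+qj}{|V|}\le60q\ell\delta .
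\]
By \eqref{eq:light}, \eqref{eq:blocked} and the choice of $\delta$, the number of pairs $(v,z)$ with $v$ unblocked and $z\in\Lambda(J^0+v)\setminus B$ is at least $(\ell/250-2)|V|\ge2q|V|$. There are at most $2|V|$ inner points. So some point $z_a\notin B$ lies in $\Lambda(J^0+v)$ for all $v$ in a set $U_a$ of $q$ unblocked vertices. Put
\[
R_a=Y^*\cap\bigcup_{v\in U_a}\Lambda(J^0+v).
\]
The union avoids $S$. Therefore $z_a\in R_a$, and $R_a$ contains no vertex of $Y^*$ and no point of an earlier set $R_{a'}$. For $v\in U_a$, choose $i\le\ell$ with $z_a\in L_i(J^0+v)$ and let $K_v=Y^*\cap Y_{i-1}(J^0+v)$. This gives (ii), and (i) follows from \eqref{eq:hall}.
\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Proposition~\ref{prop:peel}]
Take the sets from Lemma~\ref{lem:classes}. Let $\pi$ be a uniformly random permutation of $\{1,\ldots,j\}$. Given $\pi$, choose $u_i\in U_{\pi(i)}$ uniformly and independently. The island $K^i=Y^*\cap K_{u_1}\cap\dots\cap K_{u_i}$ has the vertices
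\[
\bigl(V(Y^*)\setminus\{u_1,\ldots,u_i\}\bigr)\cup\{z_{\pi(1)},\ldots,z_{\pi(i)}\}
\]
and a set $E_i$ of further vertices. We have $E_0=\emptyset$ and $|E_i|=v(K^i)-v(Y^*)\le w$. We estimate the entropy of $E_i$ in two ways.

Observe that $E_{i-1}\setminus E_i\subseteq R_{\pi(i)}$. For $i\le j/2$ and given the first $i-1$ steps, each point of $E_{i-1}$ lies in $R_{\pi(i)}$ with probability at most $2/j$. So during the first $j/2$ steps, the expected number of points that leave the set is at most $w$, and the expected number that enter it is at most $2w$. Hence there is an index $i$ with $25w<i\le50w$ and $\Prob(E_i\ne E_{i-1})\le3/25<1/8$. The set $E_i$ does not depend on the order of the first $i$ steps. So \eqref{eq:han} and symmetry give
\[
H(E_i\mid\pi)\le i\,H(E_i\mid\pi,u_1,\ldots,u_{i-1})\le i\Bigl(1+\frac18\log q\Bigr)=5i .
\]

For the other estimate, fix $\pi$ and a value $E$ of $E_i$. Let
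\[
W=V(Y^*)\cup\{z_{\pi(1)},\ldots,z_{\pi(i)}\}\cup E,
\]
so that $|W|\le r+D$ with $D=w+i$. As $|Y^*|\ge2d$, there is a point $y\in Y^*$ outside $W$ and outside all sets $R_a$. Whenever $E_i=E$, we have $y\in\conv(K^i)=\conv(W\setminus\{u_1,\ldots,u_i\})$. Apply Lemma~\ref{lem:ubt} with $U=U_{\pi(1)}\cup\dots\cup U_{\pi(i)}$, and note that $D+1\le4i/3$. The number of tuples $(u_1,\ldots,u_i)$ with $E_i=E$ is then at most
\[
2^{D+1}\binom{2qi}{\lfloor D/2\rfloor}\le2^{4i/3}(3eq)^{2i/3}\le\bigl(16q^{2/3}\bigr)^i .
\]
There are $q^i$ tuples in total. Thus $H(E_i\mid\pi)\ge i(\frac13\log q-4)>6i$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The lower bound is $2k-d-1=2d+w-1$, which was noted after \eqref{eq:BS}. If $d\ge C_0w$, then Proposition~\ref{prop:peel} gives an island with $2d+w$ points and at most $d$ inner points. Lemma~\ref{lem:cut} turns it into a hole with $(3d+w)/2=k$ points.

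For $d<C_0w$ it suffices to show that $h^{(d)}(k)\le3d+2w-1$, because this is at most $2d+(C_0+2)w$. So let $|X|=3d+2w-1$. Since $w\le d/2$, the set $X$ has at most $3d-1$ inner points. If it has at most $d$ of them, Lemma~\ref{lem:cut} applies directly.

Otherwise fix $d-2$ inner points. The affine functions that vanish on them form a 3-dimensional space. By the Borsuk--Ulam theorem, as in the proof of the ham sandwich theorem, there is a hyperplane through these points such that each open side contains at most half of the vertices and at most half of the remaining inner points. The points of $X$ in a closed side form an island $K$ with $|K|\ge(|X|+d-2)/2$, that is, $|K|\ge2d+w-1$. The points on the hyperplane are vertices of $K$, so $K$ has at most $\lfloor(2d+1)/2\rfloor=d$ inner points. Lemma~\ref{lem:cut} gives a hole with $\lceil(3d+w-1)/2\rceil=k$ points.\qed

\section{The first open case in odd dimensions}\label{sec:odd}

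\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The lower bound is again $2k-d-1$. For the upper bound let $|X|=2d+4=2r+2$. An island with $2r$ points and more than $r$ vertices has at most $d$ inner points. Since $d$ is odd, Lemma~\ref{lem:cut} would then give a $k$-hole. So suppose that all islands with $2r$ points have exactly $r$ vertices.

The same then holds for all larger islands, by induction on their size. Indeed, such an island $K$ has at most $r+1$ vertices. If it has $r+1$, take an inner point $y$. By Lemma~\ref{lem:ubt} with $D=1$, at most two vertices $v$ satisfy $y\in\conv(V(K)\setminus\{v\})$. Removing any other vertex exposes a new one, and gives a smaller island with at least $r+1$ vertices, which is impossible.

Thus $\conv(X)$ is a simplex, with vertices $o_1,\ldots,o_r$ and barycentric coordinates $x_1,\ldots,x_r$. The island $X\setminus\{o_i\}$ has exactly one new vertex $z_i$, and $X\setminus\{o_i,z_i\}$ has exactly one new vertex $z_i'$.

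For $i\ne j$, order the $r+2$ inner points by the ratio $x_j/x_i$. The ratios are distinct by general position. If $c$ is the smallest one, then $x_j-cx_i$ is nonnegative on $X\setminus\{o_i\}$ and vanishes at the first point. So this point is a vertex of $X\setminus\{o_i\}$ and equals $z_i$. In the same way, the second point is $z_i'$. By symmetry, the last two points are $z_j'$ and $z_j$. Hence all $2r$ points $z_i,z_i'$ are distinct. But $2r>r+2$, a contradiction.
\end{proof}

\section{Twelve points in dimension 5}\label{sec:five}

Our point set lies close to three lines, with four points near each. The inner two points of each line are pushed slightly towards the next line.

\subsection{The construction}

We say that a vector $(x,y)\in\R^2$ with $x>0$ has \emph{position} $y/x$. Let $(t_1,t_2,t_3,t_4)=(0,10,20,30)$ and
\[
\nu(\tau)=10^{-3}(1,\,395-40\tau),\qquad G(\tau)=\frac{\tau}{10}(1,15)+\nu(\tau).
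\]
Define vectors in $\R^2$ by $a_i=(1,t_i)$ and
\[
b_1=b_4=c_1=c_4=0,\qquad b_2=(1,15),\quad b_3=(1,21),\qquad c_2=G(15),\quad c_3=G(21).
\]
For small $\varepsilon>0$, consider the three groups of vectors
\[
(a_i,\varepsilon b_i,\varepsilon^2c_i),\qquad(\varepsilon^2c_i,a_i,\varepsilon b_i),\qquad(\varepsilon b_i,\varepsilon^2c_i,a_i)\qquad(i=1,2,3,4)
\]
in $\R^6=\R^2\times\R^2\times\R^2$. The functional $x_1+x_3+x_5$ is positive on all of them, so they are homogeneous coordinates of twelve points in $\R^5$.

We will show that among any nine of these vectors, one lies in the interior of the cone spanned by the others. This property is stable under small perturbations. Moving the points into general position therefore proves Theorem~\ref{thm:five}.

\subsection{Five rules}

Divide the second and third coordinate pair by $\varepsilon$ and $\varepsilon^2$, and multiply the vectors of the second and third group by $\varepsilon$ and $\varepsilon^2$. This does not affect containment in cones. As $\varepsilon\to0$, the three groups now converge to
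\[
A_i=(a_i,b_i,c_i),\qquad B_i=(0,a_i,b_i),\qquad C_i=(0,0,a_i).
\]
Describe a subset by its index sets $I,J,L\subseteq\{1,2,3,4\}$ in the three groups. Call $(I,J,L)$ \emph{blocked} if one of its limit vectors lies in the interior of the cone spanned by the others. The same then holds for the original vectors when $\varepsilon$ is small. The original configuration is invariant under cyclic shifts of the groups. So it suffices to show that, whenever $|I|+|J|+|L|=9$, some cyclic shift of $(I,J,L)$ is blocked.

Let $P(\tau)=(0,(1,\tau),G(\tau))$. Since $G$ is affine, the four triples of the first group give
\begin{equation}\label{eq:triples}
\begin{aligned}
P(9)&=2A_2-A_1-A_3, & P(15)&=A_2-\tfrac23A_1-\tfrac13A_4,\\
P(21)&=A_3-\tfrac13A_1-\tfrac23A_4, & P(27)&=2A_3-A_2-A_4 .
\end{aligned}
\end{equation}
Each of these combinations has exactly one positive coefficient. If $\tau=\lambda t_i+(1-\lambda)t_j$ with $0<\lambda<1$, then
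\begin{equation}\label{eq:residual}
P(\tau)=\lambda B_i+(1-\lambda)B_j+(0,0,\rho_{ij}(\tau)),\qquad \rho_{ij}(\tau)=G(\tau)-\lambda b_i-(1-\lambda)b_j .
\end{equation}
We have $\rho_{12}=\nu$ and $\rho_{14}=G$. The values that we need are listed in Table~\ref{tab:residuals}.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
 & value & position\\\hline
$\rho_{14}(9)$, $\rho_{14}(15)$ & $(0.901,13.535)$, $(1.501,22.295)$ & in $(10,20)$\\
$\rho_{14}(21)$, $\rho_{14}(27)$ & $(2.101,31.055)$, $(2.701,39.815)$ & in $(10,20)$\\
$\rho_{34}(21)$, $\rho_{34}(27)$ & $(1.201,12.155)$, $(2.401,33.515)$ & in $(10,20)$\\
$\rho_{13}(15)$, $\rho_{23}(15)$ & $(0.751,6.545)$, $(0.501,4.295)$ & in $(0,10)$\\
$\rho_{13}(9)$ & $(0.451,4.085)$ & in $(0,10)$\\
$\rho_{12}(9)$ & $(0.001,0.035)$ & $35$
\end{tabular}
\caption{The vectors $\rho_{ij}(\tau)$ from \eqref{eq:residual}.}
\label{tab:residuals}
\end{table}

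We write index sets as strings and call a set \emph{wide} if it meets both $12$ and $34$. Every set with at least two elements is wide, except $12$ and $34$.

\begin{lemma}\label{lem:rules}
The triple $(I,J,L)$ is blocked in each of the following cases:
\begin{enumerate}[(a)]
\item $I=1234$, $J\supseteq12$, and $L\ne\emptyset$;
\item $|I|\ge3$, $J\supseteq14$, and $L$ is wide;
\item $I\supseteq134$ or $I\supseteq234$, $J\supseteq34$, and $L$ is wide;
\item $I\supseteq124$, $J\supseteq13$ or $J\supseteq23$, and $L=12$;
\item $I\supseteq123$, $J\supseteq123$, and $L$ is wide.
\end{enumerate}
\end{lemma}

\begin{proof}
In cases (b), (c) and (d), Table~\ref{tab:residuals} shows that the relevant vector $\rho_{ij}(\tau)$ is a positive combination of two vectors $a_l$ with $l\in L$. In case (e), the same holds for a suitable convex combination of $\rho_{12}(9)$ and $\rho_{13}(9)$. So by \eqref{eq:triples} and \eqref{eq:residual}, some $A_i$ is a positive combination of other chosen vectors, at least two from each group. These vectors span $\R^6$, so $A_i$ lies in the interior of their cone.

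In case (a), let $l\in L$ and $\tau=(395-t_l)/40\in(9,10)$. Then $\rho_{12}(\tau)=10^{-3}a_l$, and $P(\tau)$ is a proper convex combination of $P(9)$ and $P(15)$. Hence $A_2$ is a positive combination of $A_1,A_3,A_4,B_1,B_2,C_l$. Up to scaling, exactly one nontrivial combination of the first five vanishes in the first four coordinates, and it equals $(0,0,\nu(21))$. Since $\nu(21)$ has position $-445\ne t_l$, the six vectors are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Up to cyclic shifts, there are four possibilities for $(|I|,|J|,|L|)$.
\begin{itemize}
\item $(4,4,1)$: Rule (a) applies.
\item $(4,3,2)$: If $J\supseteq12$, use (a). Otherwise $J$ is $134$ or $234$. Use (c) if $L$ is wide and (d) if $L=12$. If $L=34$, apply (c) to $(J,L,I)$.
\item $(3,4,2)$: If $L$ is wide, use (b). If $L=12$, apply (a) to $(J,L,I)$. If $L=34$, apply (c) to $(J,L,I)$.
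\item $(3,3,3)$: If one of the sets contains $14$, shift it to the middle and use (b). Otherwise each set is $123$ or $234$, so two cyclically consecutive sets are equal. Shift them to the front and use (e) or (c).\qedhere
\end{itemize}
\end{proof}

\section{Discussion}

We have determined $g^{(d)}(k)-2d$ and $h^{(d)}(k)-2d$ up to a constant factor for $3d/2+1\le k\le7d/4$, and we have found the exact values for $d=5$ and $k=9$. The exact formula \eqref{eq:MS} remains open. We made no attempt to optimize $C$, and our argument is far from giving the factor $2$. In particular, Theorem~\ref{thm:main} does not reprove the numerical bounds in \eqref{eq:SAT}. By Theorem~\ref{thm:odd}, the first open case in odd dimension $d$ is one of $2d+2$, $2d+3$ and $2d+4$. It equals $2d+3$ for $d=3$ and $d=5$, and it would be interesting to know whether this persists.

Scheucher's conjecture is still open in dimension~4 and for 7-holes in dimension~3. Each of $g^{(4)}(8)$ and $h^{(4)}(8)$ is now either $12$ or $13$, and $h^{(3)}(7)$ is either $13$ or $14$. We were not able to adapt the construction of Section~\ref{sec:five} to these cases.

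\end{document}
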